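\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sd}{S_{\rm div}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathbf{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Long cycles in random divisor permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation $\pi$ of $\{1,\dots,n\}$ is a divisor permutation if each $j$ divides or is divisible by $\pi(j)$. Pomerance and McNew estimated the number of these permutations. We study a typical one, and show that with probability tending to 1 it has a cycle of length $n^{1-o(1)}$. The exponent is best possible, and no divisor permutation has a cycle longer than $O(n/\log n)$. We also show that the proportion of divisor permutations fixing 1 is $n^{-2+o(1)}$. Thus the divisor graph itself attains McNew's quadratic bound for cycle covers, up to a factor $n^{o(1)}$. The proofs use a result valid for every graph with loops, which expresses sums of permanental minors as correlations of bounded random variables.
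\end{abstract}
\maketitle

\section{Introduction}
Let $\Sd(n)$ be the set of permutations $\pi$ of $[1,n]=\{1,\dots,n\}$ such that $j\mid\pi(j)$ or $\pi(j)\mid j$ for every $j$. Following work on coprime permutations \cite{pom1,SS}, Pomerance \cite{pom2} proved that $\#\Sd(n)$ lies between two exponential functions of $n$. McNew \cite{mcnew} then showed that $(\#\Sd(n))^{1/n}$ converges to a limit between $2.069$ and $2.694$.

Pomerance also raised the subject of the cycles of these permutations. Its extremal side is governed by paths in the divisor graph, in which two integers up to $n$ are adjacent when one divides the other. Pomerance \cite{pom83} showed that the longest path has length $o(n)$, and Pollington \cite{pol} constructed one of length $n^{1-o(1)}$. After work of Tenenbaum \cite{ten}, Saias \cite{saias} proved that the true order is $n/\log n$. On the other hand, for large $n$ at least $n/6$ disjoint paths are needed to cover the graph (see \cite{mazet} and \cite[Section 8]{mcnew21}), so the average cycle length of every divisor permutation is at most 6.

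The long paths just mentioned come from special constructions, which give no information about a permutation chosen at random. In this paper we show that long cycles are nevertheless the rule: all but a vanishing proportion of $\Sd(n)$ have a cycle of length $n^{1-o(1)}$. We know of no earlier result on the longest cycle of a typical divisor permutation. Along the way we show that the integer 1 is fixed with probability $n^{-2+o(1)}$, although it has only $n$ possible images.

Random permutations that move each vertex of a graph along an edge are also studied in statistical mechanics. On lattice tori of dimension at least three, long-range order and long cycles were obtained for suitable weights by Taggi \cite{taggi} and by Quitmann and Taggi \cite{QT}, using reflection positivity; see also \cite{KTW}. The divisor graph lacks the symmetries that this method requires.

We use instead a positivity property that holds in every graph with loops (Theorem~\ref{thm:spin}), together with an induction on scales. We first allow a small density of vertices to be left unmatched, which cuts cycles into paths. On a suitable set of smooth numbers the resulting model can be analyzed directly. The change in the logarithm of the total count is small enough that local information carries over to true permutations. Positivity turns this local information into information over a longer range, and the argument can then be repeated with far fewer unmatched vertices. Two questions that remain open are posed in Section~\ref{sec:final}.

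\section{Notation and statement of results}

Let $\D_{[1,n]}$ be the divisor graph on $[1,n]$, with a loop at every vertex. The elements of $\Sd(n)$ are its covers by vertex-disjoint directed cycles, where cycles of length 1 and 2 are allowed. Our main result is the following.

\begin{theorem}\label{thm:cycle}
For every $\epsilon>0$ there is a $c>0$ such that, for all large $n$, the proportion of $\pi\in\Sd(n)$ having no cycle of length at least $n^{1-\epsilon}$ is at most $\exp(-n^{c})$.
\end{theorem}

As in \cite{mcnew}, let $C(G)$ be the number of such covers of a graph $G$ with loops, and put $R(G,v)=C(G)/C(G-v)$. Thus $1/R(G,v)$ is the probability that $v$ is fixed. The main tool of \cite{mcnew} is the bound $R(G,v)\le 1+(d^2-d)/2$ for a vertex of degree $d$. Its order was shown there to be optimal using complete bipartite graphs. The exponent 2 is also correct in the divisor graph, where the vertex 1 has degree $n$.

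\begin{theorem}\label{thm:ratio}
We have $R(\D_{[1,n]},1)=n^{2-o(1)}$ as $n\to\infty$. Consequently, as $p\to\infty$ through the primes,
\[
\frac{\#\Sd(p)}{\#\Sd(p-1)}=1+p^{-2+o(1)}.
\]
\end{theorem}

Both theorems depend on a general fact about permanents. For a square matrix $A$, write $Z=\per A$. Let $Z(S;T)$ be the permanent of the matrix obtained by deleting the rows in $S$ and the columns in $T$, with $Z(S;T)=0$ if $|S|\ne|T|$.

\begin{theorem}\label{thm:spin}
Let $A$ be a symmetric nonnegative matrix indexed by a finite set $V$, with all diagonal entries at least $1$. There are random variables $\sigma_v\in[-1,1]$, for $v\in V$, such that for every $U\subseteq V$,
\[
\E\prod_{v\in U}\sigma_v=\frac1Z\sum_{S\subseteq U}Z(S;U\setminus S).
\]
\end{theorem}

The case $|U|=2$ gives $Z(\{u\};\{v\})\le Z/2$. This is the key lemma of \cite{mcnew}, proved there by an injection suggested by Petrov. The additional strength we need is that the $\sigma_v$ obey the Cauchy--Schwarz inequality, which gives lower bounds for permanents.

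\section{Graph theory}\label{sec:graph}

The results of this section involve no arithmetic. The first proof uses the classical fact that a pair of perfect matchings encodes a permutation all of whose cycles are even.

\begin{proof}[Proof of Theorem \ref{thm:spin}]
Let $\xi_v=\pm\sqrt{A_{vv}}$, with independent uniform signs. For $V'\subseteq V$ put
\[
\mu_{V'}(\xi)=\sum_M\ \prod_{\{u,v\}\in M}A_{uv}\prod_{\substack{v\in V'\\ v\text{ not covered by }M}}\xi_v,
\]
where $M$ runs over the collections of disjoint two-element subsets of $V'$. Let $\omega(V')$ be the total weight of the permutations of $V\setminus V'$ whose cycles all have odd length at least 3. We claim that
\begin{equation}\label{eq:square}
\sum_{V'\supseteq U}\omega(V')\,\E\Big[\mu_{V'}(\xi)^2\prod_{v\in U}\frac{\xi_v}{A_{vv}}\Big]=\sum_{S\subseteq U}Z(S;U\setminus S).
\end{equation}

Expand the square as a sum over pairs $(M_1,M_2)$. A pair survives the expectation exactly when each vertex of $U$ is covered once, and each other vertex of $V'$ is covered twice or not at all. An uncovered vertex $v$ contributes $A_{vv}$, and a vertex of $U$ contributes 1. The union of $M_1$ and $M_2$ consists of doubled edges, longer even cycles, and paths whose endpoints make up $U$. Each path or longer even cycle can be divided between $M_1$ and $M_2$ in two ways, and it can also be oriented in two ways. The left side of \eqref{eq:square} is therefore the total weight of the covers of $V$ by directed cycles and by nontrivial directed paths with endpoint set $U$. Sorting these by the set $S$ of final vertices of the paths gives the right side.

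Now choose $(V',\xi)$ with probability proportional to $\omega(V')\mu_{V'}(\xi)^2$. Set $\sigma_v=\xi_v/A_{vv}$ for $v\in V'$ and $\sigma_v=0$ otherwise. Dividing \eqref{eq:square} by its case $U=\emptyset$ proves the theorem.
\end{proof}

\subsection{Unmatched vertices}
A \emph{system} is a matrix $A$ as in Theorem~\ref{thm:spin} together with a function $h:V\to[0,\infty)$, called the \emph{field}. We regard the rows and columns as the two sides of a bipartite graph. The weight of a matching in this graph, perfect or not, has a factor $A_{uv}$ for each matched pair and a factor $h_v$ for each unmatched row or column $v$. Let $Z(S;T)$ be the total weight of the matchings after the rows in $S$ and the columns in $T$ are deleted, and let $Z=Z(\emptyset;\emptyset)$. For $h=0$ this agrees with the earlier notation. We list the elements of $S$ and $T$ without braces, and a repeated entry in either list gives the value 0. Define
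\[
m(v)=\frac{Z(v;\emptyset)}Z,\qquad g(u,v)=\frac{Z(u;v)}Z,\qquad g_2(u,u';v,v')=\frac{Z(u,u';v,v')}Z .
\]
A set used as an argument of $g$ or $g_2$ is summed over, so that $g(S,T)=\sum_{u\in S,\,v\in T}g(u,v)$. If a matching is chosen with probability proportional to its weight, then row $u$ is matched to column $v$ with probability $A_{uv}g(u,v)$, and is unmatched with probability $h_um(u)$.

A field can be imitated by extra vertices, in the manner of a ghost spin. Add $\nu$ new vertices, let all entries among them be 1, join each of them to each $v\in V$ with weight $h_v/\sqrt\nu$, and set the field to zero. A matching of the old system that leaves $j$ rows and $j$ columns unmatched extends to perfect matchings of the new one. Their total weight is its old weight multiplied by
\[
\nu^{-j}\Big(\frac{\nu!}{(\nu-j)!}\Big)^2(\nu-j)!\sim\nu!\qquad(\nu\to\infty).
\]
Hence the new $g$ and $g_2$ converge to the old ones. To prove the inequalities below that involve only $g$ and $g_2$, we may therefore assume $h=0$.

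\subsection{Switching}
The next lemma comes from exchanging two colors along an alternating path. This method is standard (see \cite{KRS,ALW,mcnew}), and \eqref{eq:sumrule} is a consequence of identities of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{lem:switch}
Let $A$ be any nonnegative square matrix with positive permanent, not necessarily symmetric, and let $h=0$. Then
\begin{gather}
g(u,v)g(u',v')\le g(u,v')g(u',v)+g_2(u,u';v,v'),\label{eq:four}\\
g(x,v)\sum_wA_{xw}\,g(u,w)\le 2g(u,v).\label{eq:concat}
\end{gather}
If $a\notin\{s_1,s_2\}$ and $b\notin\{t_1,t_2\}$, then
\begin{equation}\label{eq:six}
g(a,b)\,g_2(s_1,s_2;t_1,t_2)\le\sum_{i,j\in\{1,2\}}g_2(a,s_i;b,t_j)\,g(s_{3-i},t_{3-j}).
\end{equation}
For fixed $v,v'$, the function $\Phi(a,b)=g_2(a,b;v,v')$ satisfies
\begin{equation}\label{eq:ptolemy}
\Phi(a,b)\Phi(c,d)\le\Phi(a,c)\Phi(b,d)+\Phi(a,d)\Phi(b,c).
\end{equation}
In a system with an arbitrary field, we have
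\begin{equation}\label{eq:sumrule}
m(u)m(v)\le g(u,v),\qquad \sum_vh_v\big(g(u,v)-m(u)m(v)\big)\le m(u),
\end{equation}
and, writing $H(x)=\sum_{u\ne x}A_{ux}m(u)$,
\begin{equation}\label{eq:H}
g(x,x)H(x)\le 2m(x),\qquad g(x,x)H(x)^2\le2 .
\end{equation}
\end{lemma}

\begin{proof}
A product of two quantities $Z(S;T)$ counts pairs of matchings, which we color blue and red. Call a row or column a \emph{terminal} if it is deleted in exactly one color. Rows deleted in blue and columns deleted in red are \emph{positive}, and the other terminals are \emph{negative}. Each terminal begins a maximal alternating path, possibly of length zero. By parity, the path ends either at a terminal of the opposite sign or at a vertex that is present but unmatched in one color. The second case has weight zero when $h=0$. \emph{Switching} the path means exchanging the two colors along it, including the deleted or unmatched status of its ends. This is a weight-preserving involution, so for each possible far end it is an injection.

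Inequalities \eqref{eq:four} and \eqref{eq:ptolemy} are trivial if a row or column is repeated. Otherwise, for \eqref{eq:four} switch the path from column $v'$, which ends at column $v$ or row $u'$. For \eqref{eq:ptolemy} switch the path from row $b$, which ends at row $c$ or row $d$. For \eqref{eq:six}, the paths from rows $s_1$ and $s_2$ end at two different terminals among row $a$ and columns $t_1,t_2$. So one of them joins some $s_i$ to some $t_j$, and we switch the first that does. For \eqref{eq:concat}, multiply
\[
g(u,w)g(x,v)\le g(u,v)g(x,w)+g_2(u,x;w,v)
\]
by $A_{xw}$, sum over $w$, and expand along row $x$.

For the first part of \eqref{eq:sumrule}, start from $Z(u;\emptyset)Z(\emptyset;v)$. Both terminals are positive. Switching the path from $v$ produces exactly those pairs counted by $Z(u;v)Z$ in which $u$ and $v$ are not joined. Thus $Z^2(g(u,v)-m(u)m(v))$ is the weight of the pairs in which they are joined. In such a pair, restore column $v$ as a vertex unmatched in blue. This multiplies the weight by $h_v$, and gives a pair counted by $Z(u;\emptyset)Z$ in which the path from $u$ ends at column $v$. Summing over $v$ gives the second part.

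Finally, for $u\ne x$, switching the path from row $u$ gives
\[
Z(x;x)Z(u;\emptyset)\le Z(x,u;x)Z+Z(u;x)Z(x;\emptyset).
\]
Multiply by $A_{ux}$, sum over $u$, and expand along column $x$. Each term on the right contributes at most $Z(x;\emptyset)Z$, which proves the first part of \eqref{eq:H}. The second part follows because $m(x)H(x)\le\sum_uA_{ux}g(u,x)\le1$.
\end{proof}

Keeping only the term $w=x$ in \eqref{eq:concat}, we see that in every system
\begin{equation}\label{eq:chain}
g(u,x)g(x,v)\le2g(u,v).
\end{equation}

\subsection{Consequences of positivity}

\begin{lemma}\label{lem:pos}
In every system the values of $m$, $g$ and $g_2$ at individual vertices are at most $1$. For all $S,T\subseteq V$,
\begin{gather}
g(S,T)^2\le\big(g(S,S)+|S|\big)\big(g(T,T)+|T|\big),\label{eq:CS}\\
g_2(S,S;S,S)\ge\tfrac23\,g(S,S)^2-3|S|^3.\label{eq:moment}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $m$ follows from $m(v)^2\le g(v,v)$, and for the rest we may take $h=0$. Since the diagonal entries are at least 1, we have $Z(S;T)\le Z(S\setminus T;T\setminus S)$. This is at most $Z$ by Theorem~\ref{thm:spin}.

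For $u\ne v$ we have $g(u,v)=\frac12\E\sigma_u\sigma_v$. Hence the matrix $g+I$ is positive semidefinite, which gives \eqref{eq:CS}. Now let $\Sigma=\sum_{v\in S}\sigma_v$. Separating the terms with a repeated index gives
\[
\E\Sigma^2\ge2g(S,S)-2|S|,\qquad \E\Sigma^4\le6g_2(S,S;S,S)+6|S|^3.
\]
If $g(S,S)\ge|S|$, then \eqref{eq:moment} follows from $\E\Sigma^4\ge(\E\Sigma^2)^2$ and $g(S,S)\le|S|^2$. Otherwise it is trivial.
\end{proof}

We record two consequences. By \eqref{eq:sumrule}, if $h\ge\eta>0$ on $T$ then
\begin{equation}\label{eq:gm}
g(v,T)\le m(v)\big(|T|+1/\eta\big).
\end{equation}
If $h=0$, $a,b\notin S$ and $g(S,S)^2\ge32|S|^3$, then summing \eqref{eq:six} over $S$ and applying \eqref{eq:moment} gives
\begin{equation}\label{eq:exchange}
g_2(a,S;b,S)\ge\tfrac17\,g(a,b)\,g(S,S).
\end{equation}

Now suppose that $h=0$ and $x\notin S$, and let a prime refer to the system with $x$ removed. Write $*$ for an argument summed over $u\ne x$ with weight $A_{ux}$. Since $Z'/Z=g(x,x)$, expanding along the row and column of $x$ gives
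\begin{equation}\label{eq:remove}
\begin{gathered}
g(x,S)=g(x,x)\,g'(*,S),\qquad g(x,x)\,g'(*,*)\le1,\\
g(S,S)\ge g(x,x)\,g_2'(*,S;S,*).
\end{gathered}
\end{equation}
From these we deduce that $g$ is large among the neighbors of a vertex that is rarely fixed.

\begin{lemma}\label{lem:hub}
In any system, suppose that $x\notin S$ and $A_{xy}\ge1/L$ for all $y\in S$. Put $\Gamma=g(x,S)^2/g(x,x)$. Then
\[
g(S,S)\ge\min\Big\{\frac\Gamma2,\ \frac{g(x,x)}{L^2}\Big(\frac{\Gamma^2}6-3|S|^3\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
We may take $h=0$. By \eqref{eq:four} and symmetry,
\[
g'(*,S)^2\le g'(*,*)\,g'(S,S)+g_2'(*,S;S,*).
\]
Multiplying by $g(x,x)$ and using \eqref{eq:remove} gives $\Gamma\le g'(S,S)+g(S,S)$. If $g(S,S)<\Gamma/2$, then $g'(S,S)\ge\Gamma/2$. In that case we apply \eqref{eq:moment} to the right side of $g(S,S)\ge g(x,x)L^{-2}g_2'(S,S;S,S)$.
\end{proof}

\section{A family of smooth numbers}\label{sec:smooth}

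Fix an integer $k\ge8$, and then fix $\alpha>0$ sufficiently small in terms of $k$. We let $n\to\infty$. The constants in expressions $O(\alpha)$ are absolute. Other implied constants, and the rates in $o(1)$, may depend on all the fixed parameters.

\subsection{The set $Y$}
Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$, and define $\alpha(x,y)$ by $\sum_{p\le y}\log p/(p^{\alpha(x,y)}-1)=\log x$. Hildebrand and Tenenbaum \cite[Theorem 3]{HT} proved that, uniformly for $x\ge y\ge2$ and $1\le c\le y$,
\[
\Psi(cx,y)=c^{\alpha(x,y)}\Psi(x,y)\Big(1+O\Big(\frac{\log y}{\log x}+\frac{\log y}{y}\Big)\Big).
\]
Put $K=\log n$ and choose $B$ so that $\alpha(B,K)=\alpha$. Then $\log B\asymp K^{1-\alpha}$, so $B=n^{o(1)}$. Within distance $1/\log K$ of $\alpha$, the derivative of the defining sum has order $K^{1-\alpha}\log K$. Hence $\alpha(x,K)=\alpha+O(K^{\alpha-1})$ for $B/K^3\le x\le B$. At most three applications of the theorem now give, uniformly,
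\begin{equation}\label{eq:psi}
\Psi(B/d,K)\sim d^{-\alpha}\Psi(B,K)\qquad(1/3\le d\le K^3).
\end{equation}
Let $W$ be the set of $K$-smooth integers in $(B/2,B]$.

Put $J=k\lfloor\alpha\log n/(k\log\log n)\rfloor$ and define $Q_2$ by $3BQ_2^J=n$. Then
\[
Q_2=K^{1/\alpha+o(1)},\qquad J=Q_2^{\alpha+o(1)}.
\]
By Huxley's theorem \cite{hux}, the interval $(x,x+y]$ contains $\sim y/\log x$ primes when $x^{3/5}\le y\le x$. We can therefore choose disjoint sets $\cP_1,\dots,\cP_J$ of primes in $(Q_2,Q_2(1+1/J)]$, each of size $\kappa_2=\lceil Q_2^{1-3\alpha}\rceil$. Define the product set
\[
Y=W\cP_1\cdots\cP_J\subseteq(n/6,n],\qquad N=|Y|=|W|\kappa_2^J\ge n^{1-4\alpha}.
\]

\subsection{Layers}
The elements of $Y$ will be linked through their common divisors. A \emph{layer} consists of a set $X$ of integers, called \emph{hubs}, and for each $x\in X$ a set $F_x\subseteq Y$ of multiples of $x$. All the sets $F_x$ in a layer have the same size $\kappa$. The pairs $(x,y)$ with $y\in F_x$ are the \emph{edges} of the layer, and $d=|X|\kappa/N$ is the average number of edges at an element of $Y$. Each layer also has a \emph{scale} $Q$, the approximate size of $y/x$. We use the following layers.

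\emph{Layers $0$ and $1$} have scales $Q_0=K/12$ and $Q_1=K^{1/4}$. Let $\cQ_i$ be the set of primes in $(Q_i,Q_i(1+1/\log K)]$. Put $X_i=\{x:x\cQ_i\subseteq Y\}$ and $F_x=x\cQ_i$. Here $\kappa_i\asymp Q_i/(\log K)^2$. By \eqref{eq:psi} we have $|X_i|\sim Q_i^{-\alpha}N$, so $d_i\sim\kappa_iQ_i^{-\alpha}$.

\emph{Layer $2$} has scale $Q_2$. The set $X_2$ consists of the integers $x=y/q$ with $y\in Y$, $q\mid y$ and $q\in\cP_j$ for some $j$. For such a hub, $F_x=x\cP_j$. Here $d_2=J$.

The $k$ \emph{coarse layers} have scale $Q=n^{1/k}$. Divide the sets $\cP_j$ into $k$ equal groups and include $W$ in the first group. This gives a factorization $Y=Y_1\cdots Y_k$. The $j$th coarse layer has hub set $\prod_{i\ne j}Y_i$, with $F_x=xY_j$ and $d=1$. We have $Q^{1-4\alpha}\le|Y_j|\le Qn^{o(1)}$, and each hub has at most $Qn^{o(1)}$ neighbors in the whole divisor graph.

``Almost all'' will mean all but a proportion $o(1)$. In each layer, almost all $y\in Y$ lie on $(1+o(1))d$ edges. This needs proof only for layers $i=0,1$. There the number of edges at $y$ has mean $d_i$ and is at most the number of primes of $\cQ_i$ dividing $y$. By \eqref{eq:psi} the latter has mean square $(1+o(1))d_i^2$, so Chebyshev's inequality applies. It follows that, in every layer, a set of $o(N)$ elements of $Y$ meets only a proportion $o(1)$ of the edges.

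\subsection{Admissible systems}
We will need to change weights and remove vertices. For a fixed $L\ge1$, call a system on $[1,n]$ \emph{$L$-admissible} if the following hold.
\begin{itemize}
\item We have $1\le A_{vv}\le L$ and $h_v\le L$ for all $v$.
\item For $u\ne v$ we have $A_{uv}\le1$, and $A_{uv}=0$ unless $u\mid v$ or $v\mid u$.
\item There is a set $\Delta$ with $|\Delta|\le n^{1-2/k}$ such that every edge of $\D_{[1,n]}$ not meeting $\Delta$ has weight at least $1/L$.
\end{itemize}
A statement about admissible systems is asserted for each fixed $L$, uniformly over all $L$-admissible systems. Every layer has at least $n^{1-1/k-5\alpha}$ hubs, so almost all of its hubs and edges avoid $\Delta$.

The integers we are using have very many divisors, but most of these divisors are too scarce to matter. Call a divisor of $v$ \emph{remote} if it is less than $v/\log K$.

\begin{lemma}\label{lem:fixed}
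In an admissible system, almost all $v$ in each of $Y,X_0,X_1,X_2$ have the following property: with probability at least $1/2$, neither row $v$ nor column $v$ is matched to a remote divisor of $v$. Moreover:
\begin{itemize}
\item $g(y,y)\gg(\log K)^{-2}$ for almost all $y\in Y$;
\item $g(x,x)\gg Q_i^{-2}$ for almost all $x\in X_i$, where $i=0,1,2$;
\item $g(x,x)\ge Q^{-2}n^{-o(1)}$ for every hub of a coarse layer.
\end{itemize}
\end{lemma}

\begin{proof}
Every divisor in question has the form $wz$, where $w$ is $K$-smooth and $z$ is a product of primes from distinct sets $\cP_j$. Consider the remote divisors of elements of $X_i$, for $i=0,1$. If $z$ has $J$ prime factors, then $w\le B/(Q_i\log K)$. If it has fewer, then $w\le B/Q_i$ and there are only $(\kappa_2+1)^J-\kappa_2^J=o(\kappa_2^J)$ choices for $z$. By \eqref{eq:psi} there are $o(|X_i|)$ such divisors in total. The same argument applies to $Y$, with $Q_i$ replaced by 1.

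For $X_2$, either $z$ has $J-1$ prime factors and $w\le B/\log K$, or $z$ is one of the $O(J^2\kappa_2^{J-2})$ products with fewer factors. Since $|X_2|=|W|J\kappa_2^{J-1}$, the total is again $o(|X_2|)$. Each divisor is matched at most once as a row and once as a column, so the first assertion follows from Markov's inequality.

Let $\cN$ be the set of neighbors of $v$ other than $v$ and its remote divisors, so that $|\cN|\le n/v+\log K$. Apply Lemma~\ref{lem:pos} to the system with $v$ removed. It shows that the matchings in the event above have total weight at most $Z(v;v)\big(A_{vv}+(h_v+|\cN|)^2\big)$. This weight is at least $Z/2$, which gives the first two bounds. For the third, take $\cN$ to be the set of all neighbors of the hub.
\end{proof}

\section{The proportion of permutations fixing 1}\label{sec:ratio}

We say that $\M(\eta,\mu)$ holds if there is a field $h^*\le1$ with $\sum_vh_v^*\ll\eta N$ and the following property: in every admissible system with $h\ge h^*$, almost all $y\in Y$ satisfy $m(y)\ge\mu$. We will prove this for successively smaller $\eta$, always with $\mu=\eta^{O(\alpha)}$. The first case can be proved directly.

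\begin{prop}\label{prop:seed}
The statement $\M(K^{-1},K^{-2\alpha})$ holds.
\end{prop}

\begin{proof}
Let $h^*=1/K$ on the integers $wz\le n$ with $w$ $K$-smooth and $z\in\cP_1\cdots\cP_J$, and let $h^*=0$ elsewhere. These integers have $w\le3B$, so by \eqref{eq:psi} there are $O(N)$ of them.

Let $x\in X_0$, and let $\cN$ consist of $x$ and all its neighbors except the remote divisors. Since $n/x\le K$, we have $|\cN|\ll K$ and $h^*=1/K$ on $\cN$. By Lemma~\ref{lem:fixed} and \eqref{eq:gm}, almost all $x\in X_0$ satisfy
\[
\tfrac12\le h_xm(x)+L\,g(x,\cN)\ll Km(x).
\]
Hence almost all $y\in Y$ have $H(y)\gg d_0/K\gg K^{-\alpha}(\log K)^{-2}$. Now \eqref{eq:H} and Lemma~\ref{lem:fixed} give $m(y)\gg K^{-\alpha}(\log K)^{-4}$ for almost all $y$.
\end{proof}

The next proposition removes the field. Its conclusion applies in particular when $h=0$.

\begin{prop}\label{prop:transfer}
Fix $0<\delta<1/100$. Consider one of the layers, with scale $Q$ and $\kappa\ge Q^{1-\delta}$, and suppose that $\M(Q^{-4},Q^{-\delta})$ holds. Then in every admissible system, almost all hubs $x$ and almost all edges $(x,y)$ satisfy
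\begin{equation}\label{eq:stats}
g(x,x)\le Q^{-2+5\delta},\qquad g(x,y)\ge Q^{-1-5\delta}.
\end{equation}
\end{prop}

\begin{proof}
First consider an admissible system with $h\ge h^*$. Almost all hubs have $H(x)\gg Q^{1-2\delta}$. By \eqref{eq:H} and Lemma~\ref{lem:fixed}, almost all hubs then have $m(x)\ge Q^{-1-2\delta-o(1)}$. Using \eqref{eq:H} again, together with \eqref{eq:sumrule}, we obtain
\begin{equation}\label{eq:star}
g(x,x)\ll Q^{-2+4\delta},\qquad g(x,y)\ge Q^{-1-4\delta}
\end{equation}
for almost all hubs and edges.

Now take any admissible system, and let a star indicate that $h^*$ has been added to its field. Since $\partial\log Z/\partial h_v=2m(v)\le2$ and $|X|\ge NQ^{-1-o(1)}$, we have
\begin{equation}\label{eq:cost}
0\le\log Z^*-\log Z\le2\sum_vh_v^*=o(|X|Q^{-2}).
\end{equation}
The same holds after the changes of weights below, all of which produce $3L$-admissible systems. We also use the fact that $\log Z$ is a convex function of the logarithms of the weights.

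Let $E$ be the set of edges of the layer that avoid $\Delta$ and have $g(x,y)<Q^{-1-5\delta}$. Let $Z_\lambda$ be the total weight after $A_{xy}$ and $A_{yx}$ are multiplied by $\lambda\in[1/2,1]$ for every $(x,y)\in E$. Then
\[
\frac{d\log Z_\lambda}{d\log\lambda}=2\sum_{(x,y)\in E}\lambda A_{xy}\,g_\lambda(x,y).
\]
Convexity gives $\log(Z_1/Z_{1/2})\le2|E|Q^{-1-5\delta}$. On the other hand, integrating \eqref{eq:star} gives
\[
\log(Z_1^*/Z_{1/2}^*)\gg\big(|E|-o(|X|\kappa)\big)Q^{-1-4\delta}.
\]
By \eqref{eq:cost}, these two bounds force $|E|=o(|X|\kappa)$.

Next let $Z_\theta$ be the total weight after each $A_{xx}$ with $x\in X$ is multiplied by $e^{\theta_x}$. Put $\beta=Q^{-2+9\delta/2}$, and choose $\theta\in[0,1]^X$ to maximize $\beta\sum_x\theta_x-\log Z_\theta^*$. The partial derivative with respect to $\theta_x$ is $\beta-e^{\theta_x}A_{xx}g_\theta^*(x,x)$. By \eqref{eq:star} this is positive for almost all $x$, so $\theta_x=1$ for almost all $x$. Comparison with $\theta=0$ gives $\log(Z_\theta^*/Z^*)\le\beta|X|$. By convexity and \eqref{eq:cost},
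\[
\sum_{x\in X}\theta_x\,g(x,x)\le\log(Z_\theta/Z)\le2\beta|X|.
\]
Markov's inequality now gives the first bound in \eqref{eq:stats}.
\end{proof}

We next extend this local information over $\ell$ steps.

\begin{prop}\label{prop:growth}
Suppose that the hypotheses of Proposition~\ref{prop:transfer} hold for layer $1$ or layer $2$, and let $\ell$ be an integer with $1\le\ell\le\min\{Q^\delta,(1-\delta)d\}$. In every admissible system, for almost all $y\in Y$ there is a set $T\subseteq Y$ with
\[
|T|\le Q^\ell,\qquad g(y,T)\ge Q^{(1-75\delta)\ell}.
\]
Consequently $\M(Q^{-\ell},\frac12Q^{-75\delta\ell})$ holds.
\end{prop}

\begin{proof}
Discard the edges $(x,y)$ that meet $\Delta$, violate \eqref{eq:stats}, or violate the bound $g(x,x)\gg Q^{-2}$ of Lemma~\ref{lem:fixed}. Almost all edges remain. Suppose that $S$ is a set of at least $Q^{1-2\delta}$ elements still joined to one hub $x$. In Lemma~\ref{lem:hub} we have $\Gamma\ge|S|^2Q^{-15\delta}$, and so
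\begin{equation}\label{eq:hereditary}
g(S,S)\gg|S|^2Q^{-34\delta}.
\end{equation}

Call distinct $y,y'\in Y$ \emph{partners} if $g(y,y')\ge Q^{-35\delta}$. Perform the following deletions, one at a time, for as long as either is possible.
\begin{enumerate}
\item[(i)] Delete an edge $(x,y)$ if $y$ has fewer than $Q^{1-37\delta}$ partners still joined to $x$.
\item[(ii)] Delete an element $y$, with its edges, if it has fewer than $(1-\delta)d$ edges left.
\end{enumerate}
For a hub $x$, let $S$ be the set of $y$ whose edge to $x$ is deleted by rule (i). Each has fewer than $Q^{1-37\delta}$ partners among those deleted later. Since $g\le1$,
\[
g(S,S)\le|S|+2|S|Q^{1-37\delta}+|S|^2Q^{-35\delta}.
\]
Comparison with \eqref{eq:hereditary} shows that $|S|<Q^{1-2\delta}=o(\kappa)$. Thus only $o(Nd)$ edges are discarded at the start or deleted by rule (i). Almost all $y$ begin with $(1+o(1))d$ edges, and must lose $\delta d/2$ of them in these two ways before rule (ii) can apply. Hence almost all $y$ survive.

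From a surviving $y$, take a walk of $\ell$ steps as follows. The current element $v$ has at least $\ell$ remaining edges $(v/q,v)$, with distinct primes $q$. Take the least such $q$ that has not been inserted at an earlier step. Then move to a partner $vq'/q$ still joined to $v/q$, where $q'$ is not one of the primes removed so far. We say that this step removes $q$ and inserts $q'$. There are at least $Q^{1-37\delta}-\ell\ge Q^{1-38\delta}$ choices for $q'$, and at most $Q$.

Let $T$ be the set of endpoints of these walks. No prime is both inserted and removed, so the endpoint determines the inserted primes up to order. The sequence of inserted primes determines the walk. Therefore
\[
Q^\ell\ge|T|\ge Q^{(1-38\delta)\ell}/\ell!\ge Q^{(1-39\delta)\ell}.
\]
By \eqref{eq:chain}, each $y'\in T$ has $g(y,y')\ge(Q^{-35\delta}/2)^\ell\ge Q^{-36\delta\ell}$. This proves the first assertion. The second follows from \eqref{eq:gm}, with $h^*=Q^{-\ell}$ on $Y$ and $h^*=0$ elsewhere.
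\end{proof}

We apply Proposition~\ref{prop:growth} twice. By Proposition~\ref{prop:seed}, it applies to layer 1 with $\delta=8\alpha$. Take $\ell=\lceil17/\alpha\rceil$, so that $Q_2^4\le Q_1^\ell\le Q_2^5$. This gives $\M(Q_2^{-4},Q_2^{-3001\alpha})$.

The proposition therefore applies to layer 2 with $\delta=3001\alpha$ and $\ell=\lfloor(1-\delta)J\rfloor$. Now $Q_2^\ell=n^{1-\delta+o(1)}$. We conclude that in every admissible system
\begin{equation}\label{eq:order}
g(y,Y)\ge n^{1-O(\alpha)}\quad\text{for almost all }y\in Y,
\end{equation}
and that
\begin{equation}\label{eq:finalM}
\M\big(n^{-1/2},n^{-O(\alpha)}\big)\text{ holds.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
Let $h=0$, and let $A$ be the adjacency matrix of $\D_{[1,n]}$ with all edges at 1 removed except the loop. This system is admissible. Sorting the permutations in $\Sd(n)$ by the image and preimage of 1, and applying \eqref{eq:order}, gives
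\[
n^2\ge R(\D_{[1,n]},1)=1+g([2,n],[2,n])\ge n^{2-O(\alpha)}.
\]
Since $\alpha$ can be arbitrarily small, the first assertion follows. A permutation in $\Sd(p)$ either fixes $p$ or exchanges it with 1. Hence $\#\Sd(p)/\#\Sd(p-1)=1+1/R(\D_{[1,p-1]},1)$.
\end{proof}

\section{Long cycles}\label{sec:cycles}

The quantity $g(u,v)$ counts covers by cycles and one path from $v$ to $u$. To obtain a cycle through two distant integers, we will find a second path and then bring the ends of the two paths together.

In this section $h=0$, and $A$ is the adjacency matrix of $\D_{[1,n]}$ with all edges at a set $\Delta$ removed except the loops, where $|\Delta|\le n^{1-2/k}$. Hubs and edges belong to the coarse layers, ``almost all'' refers to each such layer separately, and $Q=n^{1/k}$. We write $f\gtrsim f'$, or $f'\lesssim f$, if $f\ge n^{-C\alpha}f'$ for large $n$, where $C$ depends only on $k$.

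By \eqref{eq:finalM}, Proposition~\ref{prop:transfer} applies to the coarse layers with $\delta=k\cdot O(\alpha)$. Thus almost all hubs and edges satisfy
\begin{equation}\label{eq:coarse}
g(x,x)\lesssim Q^{-2},\qquad g(x,y)\gtrsim Q^{-1}.
\end{equation}

Call a pair $P=(a,b)$ \emph{tame} if $g(a,b)\ge1/n$, and put
\[
g^P(u,v)=g_2(a,u;b,v)/g(a,b).
\]
This is the function $g$ for the matrix with row $a$ and column $b$ deleted, so it satisfies \eqref{eq:concat}. We also regard $P=\emptyset$ as tame, with $g^\emptyset=g$. The next two lemmas hold uniformly over all tame $P$.

\begin{lemma}\label{lem:tame}
If $P$ is tame, then almost all edges $(x,y)$ satisfy both $g^P(x,y)\gtrsim Q^{-1}$ and $g^P(y,x)\gtrsim Q^{-1}$.
\end{lemma}

\begin{proof}
For $P=\emptyset$ this is \eqref{eq:coarse}, so let $P=(a,b)$. Let $X'$ be the set of hubs with $g^P(x,x)<Q^{-2}n^{-\alpha}$. Give the loops at $X'$ weight $\lambda\in[1/2,1]$, and indicate this by a subscript. Twice the resulting matrix defines a system, so $g_\lambda\le2$, and the same is true after a vertex is removed. Each hub is therefore fixed with probability at least $Q^{-2}n^{-o(1)}$ for every $\lambda$, and integration gives
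\[
\log(Z_1/Z_{1/2})\ge|X'|Q^{-2}n^{-o(1)}.
\]
By convexity,
\[
\log\big(Z_1(a;b)/Z_{1/2}(a;b)\big)\le|X'|Q^{-2}n^{-\alpha}.
\]
Since $Z_1(a;b)\ge Z_1/n$ and $Z_{1/2}(a;b)\le2Z_{1/2}$, it follows that $|X'|\le Q^2n^{o(1)}$. So almost all hubs lie outside $X'$.

Take a hub $x\notin X'\cup\Delta$ with $g(x,x)\lesssim Q^{-2}$, and note that $x\ne a,b$. Let $S\subseteq F_x\setminus(\Delta\cup\{a,b\})$ be any set of at least $|F_x|n^{-\alpha}$ elements whose edges to $x$ satisfy \eqref{eq:coarse}. Let $\cN$ be the set of neighbors of $x$ other than $x$, so that $g(x,x)|\cN|\le1$. Applying \eqref{eq:CS} with $x$ removed, and using \eqref{eq:remove}, gives
\[
|S|^2\lesssim\frac{g(x,S)^2}{g(x,x)}=g(x,x)\,g'(\cN,S)^2\le2\big(g'(S,S)+|S|\big).
\]
Hence $g'(S,S)\gtrsim|S|^2\gtrsim Q^2$, and \eqref{eq:exchange} applies with $x$ removed. By considering only the matchings in which both row $x$ and column $x$ are matched into $S$, we see that each of $g^P(x,S)$ and $g^P(S,x)$ is at least
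\[
\frac{g(x,x)\,g_2'(a,S;b,S)}{g(a,b)}\ge\tfrac17\,g^P(x,x)\,g'(S,S)\gtrsim1.
\]
Since $|S|\le Qn^{o(1)}$, every such $S$ contains an element satisfying the first bound of the lemma and an element satisfying the second. Among the eligible elements of $F_x$, fewer than $|F_x|n^{-\alpha}$ can therefore violate either one of the bounds.
\end{proof}

For $v,w\in Y=Y_1\cdots Y_k$, the \emph{route} from $v$ to $w$ replaces the $k$ factors of $v$ by those of $w$, in order. The $j$th replacement passes through a hub of the $j$th coarse layer, so a route is a walk with $2k$ edges. If $v$ and $w$ are independent and uniform, then each vertex of the route is uniform in $Y$ or in its hub set, and each edge is uniform in its layer.

\begin{lemma}\label{lem:spread}
Let $P$ be tame. There is a set $Y^P$, containing almost all of $Y$, with the following properties.
\begin{enumerate}
\item[(a)] For every $r\in[1,n]$, almost all $w\in Y$ and almost all hubs $x$ satisfy
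\[
g^P(r,w)\gtrsim\frac{g^P(r,Y^P)}N,\qquad g^P(r,x)\gtrsim\frac{g^P(r,Y^P)}{QN},
\]
uniformly in $r$.
\item[(b)] Almost all $r\in Y$ satisfy $g^P(r,Y^P)\gtrsim N$.
\end{enumerate}
The same holds with rows and columns interchanged.
\end{lemma}

\begin{proof}
Call an edge good if it avoids $\Delta$ and satisfies the bounds of Lemma~\ref{lem:tame}. Call a route good if all its edges are good. Almost all routes are good. So there are $\theta=o(1)$ and a set $Y^P\subseteq Y$, containing almost all of $Y$, such that each $v\in Y^P$ begins at most $\theta N$ bad routes.

Put $f(v)=g^P(r,v)$. If $(x,y)$ is a good edge, then \eqref{eq:concat} gives
\[
f(y)\gtrsim\frac1{|F_x|}\sum_{y'\in F_x\setminus\Delta}f(y').
\]
Applying this in the layers $k,k-1,\dots,1$ gives $f(w)\gtrsim N^{-1}\sum_vf(v)$, where the sum is over those $v$ whose route to $w$ is good. By Markov's inequality, this sum is at least $\frac12g^P(r,Y^P)$ for all but $2\theta N$ values of $w$. This is the first bound in (a). For a good edge $(x,y)$, inequality \eqref{eq:concat} at row $y$ also gives $2f(x)\ge g^P(y,x)f(y)$. Almost every hub has a good edge to an element satisfying the first bound, so the second bound follows.

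For (b), let $T\subseteq Y^P$ be any set of at least $Nn^{-\alpha}$ elements that satisfy \eqref{eq:order} and do not occur in $P$. Then $g(T,Y)\gtrsim|T|N$, so \eqref{eq:CS} gives $g(T,T)\gtrsim|T|^2$. By \eqref{eq:exchange} we also have $g^P(T,T)\gtrsim|T|^2$. Thus every such $T$ contains an $r$ with $g^P(r,Y^P)\gtrsim N$, which proves (b). The last assertion follows by transposition.
\end{proof}

\begin{prop}\label{prop:onecycle}
For large $n$ and every $\Delta\subseteq[1,n]$ with $|\Delta|\le n^{1-2/k}$, there is a vertex $y\notin\Delta$ whose cycle, in a uniformly random cycle cover of $\D_{[1,n]}-\Delta$, has expected length at least $n^{1-13/k}$.
\end{prop}

\begin{proof}
We first explain how two ends are brought together. Let $\Phi$ be $g_2$ with either its two rows or its two columns held fixed, and fix a vertex $a$. By \eqref{eq:ptolemy}, the function
\[
\rho(r,r')=\frac{\Phi(r,r')}{\Phi(a,r)\Phi(a,r')}
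\]
satisfies the triangle inequality wherever it is defined. Since $\Phi\le1$, we obtain the following principle.
\begin{quote}
If $\Phi(v,w)\ge\beta>0$, and $\Phi(a,r)\ge\beta$ for every vertex $r$ on the route from $v$ to $w$, then some edge $(x,y)$ of the route has $\Phi(x,y)\ge\beta^3/(2k)$.
\end{quote}

By Lemma~\ref{lem:spread} with $P=\emptyset$, almost all pairs $(a,b)\in Y^2$ have $g(a,b)\gtrsim1$, and in particular are tame. Apply the transposed form of the lemma with $P=(a,b)$. It shows that
\[
g_2(a,r;b,b')\gtrsim Q^{-1}
\]
for almost all quadruples $(a,r,b,b')$, where $a,b,b'$ range over $Y$ and $r$ ranges over $Y$ or over any one hub set. Now choose $a,b,b'$ and a route independently at random, and apply the principle to the rows. With probability $1-o(1)$, some edge $(x,y)$ of the route satisfies
\begin{equation}\label{eq:oneside}
g_2(x,y;b,b')\gtrsim Q^{-3}.
\end{equation}
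Hence, in some layer, a positive proportion of the edges satisfy \eqref{eq:oneside} for a positive proportion of the pairs $(b,b')$. Here and below, a positive proportion is one bounded below in terms of $k$. Fix such an edge $(x,y)$, chosen so that it avoids $\Delta$ and $(y,b)$ is tame for almost all $b\in Y$.

For a positive proportion of $b$, the pair $(y,b)$ is tame and \eqref{eq:oneside} holds for a positive proportion of $b'$. For these $b$, apply Lemma~\ref{lem:spread}(a) with $P=(y,b)$ and $r=x$. It gives \eqref{eq:oneside}, with a larger constant, for almost all $b'$. It follows that for almost all $b'$ this bound holds for a positive proportion of $b$. Since $g_2$ is symmetric in its two columns, we can apply Lemma~\ref{lem:spread}(a) again, now with $P=(y,b')$. We find that
\[
g_2(x,y;b',w)\gtrsim Q^{-4}
\]
for almost all pairs $(b',w)$, where $b'$ ranges over $Y$ and $w$ ranges over $Y$ or over any one hub set.

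We now apply the principle to the columns. In some layer, a positive proportion of the edges $(x',y')$ satisfy $g_2(x,y;x',y')\gtrsim Q^{-12}$. The edges of a coarse layer correspond bijectively to the elements $y'\in Y$, and we may discard the $o(N)$ edges that meet $\Delta\cup\{x,y\}$.

A configuration counted by $Z(x,y;x',y')$ consists of cycles and two disjoint directed paths from $\{x',y'\}$ to $\{x,y\}$. Reverse the path ending at $x$, and join the two paths using the edges $xy$ and $x'y'$. For fixed $x,y,x',y'$ this is an injection into the cycle covers in which $y$ and $y'$ lie on the same cycle. The expected length of the cycle through $y$ is therefore $\gtrsim NQ^{-12}$. This exceeds $n^{1-13/k}$ because $\alpha$ is small in terms of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Choose $k\ge8$ with $17/k\le\epsilon$, and let $\pi$ be uniform in $\Sd(n)$. We reveal the cycles of $\pi$ one at a time, for at most $n^{15/k}$ rounds, and stop if we find one of length at least $n^{1-17/k}$.

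At the start of any round, the union $\Delta$ of the revealed cycles has at most $n^{1-2/k}$ elements. Conditionally on these cycles, the rest of $\pi$ is a uniformly random cycle cover of $\D_{[1,n]}-\Delta$. Reveal the cycle through the vertex given by Proposition~\ref{prop:onecycle}. Its length is at most $n$, so we stop with conditional probability at least $n^{-13/k}-n^{-17/k}\ge n^{-14/k}$. The probability that we never stop is at most
\[
\big(1-n^{-14/k}\big)^{\lfloor n^{15/k}\rfloor}\le\exp\big(-n^{1/(2k)}\big).\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

Our method determines the exponents in Theorems~\ref{thm:cycle} and~\ref{thm:ratio}, but not the exact orders of magnitude. When $n+1$ is prime, $R(\D_{[1,n]},1)$ can be computed from the values of $\#\Sd(n)$ and $\#\Sd(n+1)$ tabulated in \cite{mcnew}. The results in Table~\ref{tab:R} suggest that its order is $(n/\log n)^2$, the square of the order of the longest path.

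\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$n$ & 10 & 22 & 30 & 36 & 42 & 46\\ \hline
$R(\D_{[1,n]},1)$ & 14.0 & 45.7 & 73.1 & 98.1 & 123.9 & 144.2\\
$(n/\log n)^2$ & 18.9 & 50.7 & 77.8 & 100.9 & 126.3 & 144.4
\end{tabular}
\medskip
\caption{The reciprocal of the proportion of $\Sd(n)$ fixing 1.}
\label{tab:R}
\end{table}

\begin{question}
Is $R(\D_{[1,n]},1)\asymp(n/\log n)^2$? Does the longest cycle of a random divisor permutation have expected length of order $n/\log n$?
\end{question}

The papers \cite{pom2,mcnew} also treat the permutations with $\lcm(j,\pi(j))\le n$ for all $j$. Section~\ref{sec:graph} applies to these without change. The proof of Lemma~\ref{lem:fixed} does not, because a hub is then adjacent to all divisors of its multiples up to $n$.

\begin{question}
Do Theorems~\ref{thm:cycle} and~\ref{thm:ratio} hold for the permutations satisfying $\lcm(j,\pi(j))\le n$?
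\end{question}

\end{document}
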